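# The cube has many orientations

Claude

*Autonomous unpublished manuscript*

## Signed fundamental tableaux, and a counterexample to the cube conjecture of Las Vergnas

**Abstract.** The cube conjecture of Las Vergnas asserts that the matroid of affine dependencies of $\{0,1\}^n$ has a single orientation, up to reorientation. It is known for $n\le 7$. We disprove it. For every $n$ in an infinite arithmetic progression, this matroid has at least $2^{2^n n!}$ orientation classes. Each class that we build contains an oriented matroid with the same facets as the real cube, and the same signed circuits of size at most $n+1$.

The bases that we use can be described in terms of the active bijection of Gioan and Las Vergnas, where a region is read off the signs in the fundamental tableau of one basis. First, we single out the bases for which this reading does not depend on the ordering. The sign of such a basis can be reversed without changing the underlying matroid. Second, we build such a basis in the cube.

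**Contents**

1. Introduction and overview
2. Preliminaries
3. Bases whose region does not depend on the ordering, and their flips
4. A nearly flat simplex in the cube, built from a path and thirty-nine rings
5. Separation of the other vertices of the cube from the simplex
6. The orientation classes of the cube
7. Further examples and questions

## 1. Introduction and overview

The general question behind this paper is how much of an oriented matroid is determined by its underlying matroid. Regular matroids have a single orientation class [4], whereas uniform matroids usually have very many. The vertices of the cube give a natural test case. Their matroid is far from regular, but its rectangles make it rigid over the reals. The following conjecture goes back to Las Vergnas, Roudneff and Salaün [12].

**Cube conjecture (Las Vergnas).** *For every $n$, the matroid of affine dependencies of $\{0,1\}^n$ has exactly one orientation class.*

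Let us first recall what is known. The conjecture was proved in dimension $4$ in [12], and in dimensions $n\le7$ by Bokowski, Guedes de Oliveira, Thiemann and Veloso da Costa [5]. Da Silva [15] showed that it amounts to a reconstruction problem: the oriented cube should be determined by its matroid together with its signed rectangles, or together with its positive cocircuits. See also [8] for the dimensions $n\le 7$. We know of no earlier answer in any dimension $n\ge8$.

Our result is the following.

**Main theorem (Theorem 6.2).** *There is an infinite arithmetic progression of integers $n$ for which the matroid of $\{0,1\}^n$ has at least $2^{2^n n!}$ orientation classes. These classes have representatives with the same positive cocircuits as the real cube, and the same signed circuits of size at most $n+1$.*

Let us now explain the method. In the active bijection [6, 7], a basis $B$ of an ordered oriented matroid is matched with a region by a sign criterion. The criterion uses only the signed fundamental tableau of $B$, and it inspects one entry in each row and column, selected by the ordering. The basis that we use can be described in these terms: it has a full tableau that yields the same region whichever row is inspected. Its tableau then has a product sign pattern (Observation 3.2), and this local information alone allows the sign of $B$ to be reversed. No theorem of [6, 7] is needed in the proof of the main theorem.

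Such bases are classical under the name of *mutations*, and so is the reversal of their sign, mostly in the uniform case [13, 14]. Our contribution is that the cube, with all its degeneracies, has one.

Geometrically, we need $n+1$ affinely independent vertices lying extremely close to a hyperplane, while all other vertices stay much farther from it. Nearly singular $0/1$ matrices are known from the work of Håstad [9] and of Alon and Vũ [1]. Here we must also control every other vertex of the cube and every facet of the simplex, and we use a different construction. It depends on a large integer $Q$, and three scales are involved.

| Quantity | Order | Where |
|---|---|---|
| deviation of the $n+1$ vertices from a reference hyperplane | $O(Q^{-39})$ | Section 4 |
| difference between the equation of any facet of the simplex and the reference equation | $O(Q^{-38})$ | Proposition 4.3 |
| deviation of any other vertex from the reference hyperplane | $\Omega(Q^{-37})$ | Proposition 5.2 |

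Section 3 deals with general oriented matroids. Sections 4 and 5 establish the three estimates. Section 6 puts them together and uses the symmetries of the cube to count orientations. The dimensions obtained are enormous, and we do not determine the smallest dimension in which the conjecture fails.

## 2. Preliminaries

### 2.1. Generalities

See [3] for background. An oriented matroid $M$ of rank $r$ on $E$ is given by a chirotope $\chi:E^r\to\{+1,-1,0\}$, defined up to a global sign. Reorienting $A\subseteq E$ multiplies the value on a basis $B$ by $(-1)^{|A\cap B|}$. Two oriented matroids with the same underlying matroid are in the same *orientation class* if one is a reorientation of the other. Two bases are *adjacent* if they share exactly $r-1$ elements.

We use the following standard criterion.

**Theorem 2.1** ([3, Theorem 3.6.2]). *Let $\chi:E^r\to\{+1,-1,0\}$ be an alternating map whose support is the set of bases of a matroid. Then $\chi$ is a chirotope if and only if, for every sequence $I$ of $r-2$ distinct elements and all further distinct elements $a,b,c,d$, the three products*
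$$\chi(I,a,b)\chi(I,c,d),\qquad -\chi(I,a,c)\chi(I,b,d),\qquad \chi(I,a,d)\chi(I,b,c)\tag{1}$$
*either all vanish or include both signs.*

### 2.2. Signed fundamental tableau of a basis

Let $B$ be a basis. For $b\in B$ and $e\notin B$, let $T_B(e,b)$ be the sign of $e$ in the fundamental cocircuit of $b$, where $b$ is taken positive. Equivalently, replacing $b$ with $e$ in an ordering of $B$ multiplies $\chi$ by $T_B(e,b)$.

The matrix $T_B$ is the *signed fundamental tableau* of $B$. It is *full* if it has no zero entry. Reorienting an element negates its row or its column.

### 2.3. The cube

Let $V$ be a set of $n$ *coordinates*. We identify the vertices of $\{0,1\}^V$ with the subsets of $V$. The oriented matroid $M_n$ of the vectors $(1,\mathbf 1_Z)$, $Z\subseteq V$, has rank $n+1$. Its bases are the affine bases made of vertices. For a basis $B$ and $X\in B$, the entry $T_B(Z,X)$ is the sign of the barycentric coordinate of $Z$ at $X$.

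A *weighting* is a pair $(w,\theta)\in\mathbb R^V\times\mathbb R$. It defines an affine function on the cube,
$$D(Z)=\sum_{x\in Z}w(x)-\theta,$$
which we call the *defect* of $Z$.

## 3. Bases whose region does not depend on the ordering, and their flips

In this section $M$ is any oriented matroid. We define the bases that we are looking for, relate them to the active bijection, and show how they produce new orientation classes. Proposition 3.3 is the usual flip argument of [13, 14]. We include the proof because our matroids are not uniform and we flip many bases at once.

**Definition 3.1.** A basis $B$ is a *mutation* if there are signs $\sigma_b,\tau_e\in\{+1,-1\}$ such that $T_B(e,b)=\tau_e\sigma_b$ for all $e\notin B$ and $b\in B$.

**Observation 3.2.** *Let $B\ne E$ be a basis with a full tableau, and fix $p\in B$. For $p'\notin B$, order $E$ so that its two smallest elements are $p<p'$. Then $B$ is a mutation if and only if the pair of opposite reorientations that the active bijection associates with $B$ is the same for all $p'$.*

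*Proof.* Every fundamental circuit has smallest element $p$. The fundamental cocircuit of every $b\ne p$ has smallest element $p'$. So $B$ is uniactive internal, and the full optimality criterion [7, Section 5] asks that column $p$ be positive and that row $p'$ be negative outside column $p$.

Keep $p$ fixed. The first condition determines the orientation of $E\setminus B$, independently of $p'$. The second then determines the orientation of each $b\neq p$ from the entry $(p',b)$. The outcome is independent of $p'$ exactly when every column has constant sign once column $p$ is made positive. ∎

For a set $\mathcal F$ of bases, let $\chi_{\mathcal F}$ be obtained from $\chi$ by negating its values on all orderings of the members of $\mathcal F$.

**Proposition 3.3.** *If $\mathcal F$ is a set of pairwise non-adjacent mutations, then $\chi_{\mathcal F}$ is a chirotope with the same underlying matroid as $\chi$.*

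*Proof.* The map $\chi_{\mathcal F}$ is alternating and has the same support as $\chi$. Consider the three products (1). If none of the six sets involved is in $\mathcal F$, they are unchanged.

Otherwise, by symmetry, assume that $B=I\cup\{a,b\}$ is in $\mathcal F$. The four sets in the last two products are bases adjacent to $B$. So they are not in $\mathcal F$, and these two products are unchanged. They equal
$$T_B(c,b)\,T_B(d,a)=\sigma_a\sigma_b\tau_c\tau_d\qquad\text{and}\qquad -T_B(d,b)\,T_B(c,a)=-\sigma_a\sigma_b\tau_c\tau_d .$$
Both signs occur, and Theorem 2.1 applies. ∎

**Proposition 3.4.** *Let $\mathcal G$ be a set of pairwise non-adjacent mutations. Assume that for every $B\in\mathcal G$ there is a basis $B''\notin\mathcal G$ with $|B\setminus B''|=2$. Then the chirotopes $\chi_{\mathcal F}$, for $\mathcal F\subseteq\mathcal G$, lie in pairwise distinct orientation classes.*

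*Proof.* Let $B$ belong to exactly one of $\mathcal F,\mathcal F'\subseteq\mathcal G$. Write $B''=(B\setminus\{b,b'\})\cup\{e,e'\}$, and consider the four bases
$$B,\qquad B'',\qquad (B\setminus b)\cup e,\qquad (B\setminus b')\cup e',$$
each with a fixed ordering. Every element belongs to an even number of them. Hence the product of the four values of a chirotope is invariant under reorientation and under a global change of sign. Only the first of the four bases is in $\mathcal G$. So this product differs for $\chi_{\mathcal F}$ and $\chi_{\mathcal F'}$. ∎

## 4. A nearly flat simplex in the cube, built from a path and thirty-nine rings

In this section we define $n+1$ vertices of a cube. Each should be thought of as a linear equation, asking that its defect vanish. The equations of a *ring* force one coordinate to have relative weight $1-1/q$, for a prescribed $q$. The equations of a *path* ask that a signed sum of $39$ such weights vanish. This sum is not zero, but a partial fraction identity makes it very small.

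Encoding arithmetic by auxiliary coordinates is a familiar device, see for instance [11]. The difficulty here is to do it without creating any unwanted solution.

Throughout Sections 4 to 6, $Q$ is a sufficiently large integer, and all implied constants are absolute.

We call $1,\dots,39$ the *labels*, and we set
$$F=\{2,4,\dots,12\},\qquad G=\{28,30,\dots,38\},\qquad R=\{1,3,\dots,21\}.$$
These sets have $6$, $6$ and $11$ elements. The $16$ other labels are *ordinary*. Let $m_j=1$ if $j$ is ordinary and $m_j=2$ otherwise. Set
$$s_j=(-1)^jm_j,\qquad q_j=m_j\,(j-1)!\,(39-j)!\,(Q+j),\qquad z_j=1-\frac1{q_j}.$$
We have $\sum_j s_j=-1+6+6-11=0$. Hence, by partial fractions,
$$\varepsilon:=\sum_{j=1}^{39}s_jz_j=\sum_{j=1}^{39}\frac{(-1)^{j-1}}{(j-1)!\,(39-j)!\,(Q+j)}=\frac1{(Q+1)(Q+2)\cdots(Q+39)}.\tag{2}$$
Finally, let $\pi(j)=j+20$ for $j\le20$, and $\pi(j)=j-20$ for $j\ge21$. Then $\pi$ is a bijection from the labels onto $\{1,\dots,40\}\setminus\{20\}$, and $|\pi(j)-j|=20$.

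**Definition 4.1.** The set $V$ consists of the following coordinates.

- The *light* coordinates are $h,\ell_1,\dots,\ell_{39}$.
- The *heavy* coordinates are $a_1,\dots,a_{40}$, and $u_{j,t},v_{j,t}$ for every label $j$ and $0\le t<q_j$. They are all distinct, except that $u_{j,0}=a_{\pi(j)}$.

The coordinates $u_{j,t},v_{j,t}$ form *ring $j$*. For a set $J$ of labels, write $\ell(J)=\{\ell_j: j\in J\}$. The family $B$ consists of the following subsets of $V$:
$$\begin{aligned}
&P_0=\{a_1\}\cup\ell(F),\qquad P_i=\{a_i,a_{i+1},\ell_i\}\ \ (1\le i\le39),\qquad P_{40}=\{a_{40}\}\cup\ell(G),\\
&S=\ell(R),\\
&U_{j,t}=\{u_{j,t},v_{j,t},\ell_j\}\ \ (0\le t<q_j),\\
&W_{j,t}=\{u_{j,t-1},v_{j,t},h\}\ \ (1\le t<q_j),\qquad W_{j,0}=\{u_{j,q_j-1},v_{j,0}\}.
\end{aligned}$$

We have
$$n=|V|=41+2\sum_jq_j\qquad\text{and}\qquad|B|=42+2\sum_jq_j=n+1.\tag{3}$$
In particular, $n$ runs through an arithmetic progression as $Q$ varies.

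**Lemma 4.2.** *The family $B$ is a basis of $M_n$. Moreover, there are non-zero numbers $\mu_X$, $X\in B$, with $\mu_{P_{40}}=1$ and $1/\mu_X=O(Q)$, such that every weighting satisfies*
$$\sum_{X\in B}\mu_X\,D(X)=\varepsilon\,w(h).\tag{4}$$

*Proof.* The heavy coordinates and $\theta$ cancel in the following two sums:
$$\sum_{t=0}^{q_j-1}\bigl(D(U_{j,t})-D(W_{j,t})\bigr)=q_j\bigl(w(\ell_j)-z_j\,w(h)\bigr),\tag{5}$$
$$\sum_{i=0}^{40}(-1)^iD(P_i)-D(S)=\sum_js_j\,w(\ell_j).\tag{6}$$
Subtract $s_j/q_j$ times (5) from (6), for every $j$. By (2) we get (4), with $\mu_{P_i}=(-1)^i$, $\mu_S=-1$, and $\mu_{W_{j,t}}=-\mu_{U_{j,t}}=s_j/q_j$.

Now assume that all members of $B$ have defect zero. Then $w(h)=0$ by (4), and $w(\ell_j)=0$ by (5). Next, $S$ gives $\theta=0$. The sets $P_0,\dots,P_{39}$ successively give $w(a_i)=0$. Going around each ring from $u_{j,0}$ shows that the remaining weights vanish. So no non-zero affine function vanishes on $B$, and $B$ is a basis by (3). ∎

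For $X\in B$, let $(w^X,\theta^X)$ be the unique weighting whose defect $D^X$ equals $\varepsilon/\mu_X$ on $X$ and vanishes on $B\setminus\{X\}$. By (4), $w^X(h)=1$. The barycentric coordinate at $X$ is the function $(\mu_X/\varepsilon)D^X$, so
$$T_B(Z,X)=\operatorname{sign}(\mu_X)\cdot\operatorname{sign}D^X(Z).\tag{7}$$

From now on, $(w,\theta)$ and $D$ denote the *reference weighting*, obtained for $X=P_{40}$. Let us compute it. Let $\mathbf e_1,\dots,\mathbf e_{39}$ be the standard basis of $\mathbb Z^{39}$, and set
$$p_i=\mathbf 1_F+\sum_{j<i}(-1)^j\mathbf e_j\qquad(1\le i\le40).$$
Solving the equations in the order used above, we find $w(h)=1$, $w(\ell_j)=z_j$, $\theta=\langle\mathbf 1_R,z\rangle$, and
$$w(a_i)=\begin{cases}\langle p_i,z\rangle& i\text{ even},\\ \theta-\langle p_i,z\rangle& i\text{ odd},\end{cases}\tag{8}$$
$$w(u_{j,t})=w(a_{\pi(j)})+\frac t{q_j},\qquad w(v_{j,t})=\theta-w(a_{\pi(j)})-z_j-\frac t{q_j}.\tag{9}$$
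Up to errors $O(1/Q)$, we therefore have $\theta=11$, light weights equal to $1$, weights $w(a_i)$ equal to $5$, and all heavy weights in $[4,6]$.

**Proposition 4.3.** *For every $X\in B$, all entries of $(w^X-w,\ \theta^X-\theta)$ are $O(Q^{-38})$.*

*Proof.* Denote this weighting by $(w',\theta')$ and its defect by $D'$. We have $w'(h)=0$. On $B$, the function $D'$ vanishes except possibly at $X$ and $P_{40}$, where it is $O(Q\varepsilon)$.

By (5), $w'(\ell_j)=O(\varepsilon)$ for all $j$. Then $S$ gives $\theta'=O(Q\varepsilon)$, and $P_0,\dots,P_{39}$ give $w'(a_i)=O(Q\varepsilon)$. In ring $j$, for $1\le t<q_j$,
$$w'(u_{j,t})-w'(u_{j,t-1})=D'(U_{j,t})-D'(W_{j,t})-w'(\ell_j).$$
We sum $O(Q)$ such equalities, in which at most one defect is non-zero. This gives $w'(u_{j,t})=O(Q\varepsilon)$. Finally $U_{j,t}$ gives the same bound for $w'(v_{j,t})$. Since $\varepsilon\le Q^{-39}$, the result follows. ∎

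## 5. Separation of the other vertices of the cube from the simplex

We now show that no vertex outside $B$ has a very small reference defect. A vertex of small defect has at most two heavy coordinates, so it meets at most two rings. Up to a multiple of $\varepsilon$, its defect turns out to be a fraction in which two of the denominators $q_j$ are absent. Such a fraction is either zero or much larger than $\varepsilon$. When it is zero, we recognize the vertex as a member of $B$.

**Lemma 5.1.** *Let $\psi_1,\dots,\psi_{39}$ be integers such that $\sum_k\psi_k/q_k$ is an integer. If $|\psi_j|\le 20$ for some $j$, then $\psi_j=0$.*

*Proof.* Clearing denominators shows that $q_j$, and hence $Q+j$, divides $\psi_j\prod_{k\ne j}q_k$. Modulo $Q+j$, this integer is congruent to
$$\psi_j\prod_{k\ne j}m_k\,(k-1)!\,(39-k)!\,(k-j).$$
The latter is bounded independently of $Q$, so it is zero when $Q$ is large. ∎

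**Proposition 5.2.** *There is a constant $c>0$ such that $|D(Z)|\ge c\,Q^{-37}$ for every $Z\subseteq V$ that is not a member of $B$.*

*Proof.* If $|Z|\ge12$, or if $Z$ has three heavy coordinates, then $D(Z)\ge1/2$. So assume that $|Z|\le11$ and that $Z$ has at most two heavy coordinates.

*First, we write the defect in terms of the labels.* Give each heavy coordinate $x$ a *position* $i(x)$ and a *type* $\tau(x)=\pm1$, as follows.

- The coordinate $a_i$ has position $i$ and type $(-1)^i$.
- The coordinates of ring $j$ have position $\pi(j)$.
- The coordinates $u_{j,t}$ have the type of $a_{\pi(j)}$, and the coordinates $v_{j,t}$ have the opposite type.

By (8) and (9),
$$w(x)=\begin{cases}\langle p_{i(x)},z\rangle+\delta(x)&\text{if }\tau(x)=+1,\\ \langle\mathbf 1_R-p_{i(x)},z\rangle+\delta(x)&\text{if }\tau(x)=-1,\end{cases}$$
where $\delta(x)\in\frac1{q_j}\mathbb Z$ if $x$ is in ring $j$, and $\delta(a_{20})=0$. We will also use the following consequence of (9).

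$(\ast)$ A heavy coordinate $x$ of position $i$ and type $(-1)^i$ satisfies $w(x)\ge w(a_i)$, with equality only if $x=a_i$.

Say that a label $j$ is *visited* if $Z$ meets ring $j$. At most two labels are visited. Let $Y=\{j:\ell_j\in Z\}$, and define
$$\varphi=\mathbf 1_Y-\mathbf 1_R+\sum_{\tau(x)=+1}p_{i(x)}+\sum_{\tau(x)=-1}\bigl(\mathbf 1_R-p_{i(x)}\bigr),$$
where $x$ ranges over the heavy coordinates of $Z$. Using the bracket $[\,\cdot\,]$ for the indicator of a condition, we have
$$D(Z)=\langle\varphi,z\rangle+\sum_x\delta(x)+[h\in Z].\tag{10}$$

*Second, we remove two denominators.* For an ordinary label $j\notin Y$, we have $\varphi_j=\kappa(j)\,s_j$, where
$$\kappa(j)=\sum_x\tau(x)\,[\,j<i(x)\,].$$
The function $\kappa$ takes at most three values, all in $\{-2,\dots,2\}$. There are $16$ ordinary labels and $|Z|\le11$, so at least five ordinary labels are neither in $Y$ nor visited. Two of them have the same value of $\kappa$, which we call $m$.

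By (2) and (10), the number $D(Z)-m\varepsilon$ is the sum of an integer and $\sum_j\psi_j/q_j$. Here the $\psi_j$ are integers, and $\psi_j=ms_j-\varphi_j$ whenever $j$ is not visited. Two of the $\psi_j$ vanish. So $D(Z)-m\varepsilon$ is a fraction with denominator $O(Q^{37})$. If it is not zero, the required bound follows, since $|m\varepsilon|\le2Q^{-39}$.

We may therefore assume that $D(Z)=m\varepsilon$. For $j$ not visited we have $|\psi_j|\le20$, so Lemma 5.1 gives
$$\varphi_j=m\,s_j\qquad\text{for every label }j\text{ that is not visited.}\tag{11}$$

*Third, we show that $Z\in B$.* Recall that all weights are positive.

**Case 1: $Z$ has no heavy coordinate.** Then $\kappa=0$, so $m=0$ and $Y=R$ by (11). Since $D(Z)=0$, we get $Z=S$.

**Case 2: $Z$ has one heavy coordinate, of type $-1$ and position $i$.** By (11), $\mathbf 1_Y=p_i+ms$ outside the visited label, if there is one. The right-hand side is negative on $R$ if $m\ge1$, and negative on $G$ if $m\le-1$. So $m=0$.

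Suppose $i\ge2$. Then $p_i$ has entry $-1$ at the label $1$, which must therefore be visited. Hence $i=\pi(1)=21$. But then $p_i$ also has entry $-1$ at the label $3$, which is not visited. This is a contradiction.

So $i=1$, the visited label is $21$, and $F\subseteq Y$. By $(\ast)$, $D(Z)\ge D(P_0)=0$, with equality only if $Z=P_0$. Since $D(Z)=m\varepsilon=0$, we get $Z=P_0$.

**Case 3: $Z$ has one heavy coordinate, of type $+1$ and position $i$.** Set
$$p'_i=\mathbf 1_G+\sum_{j\ge i}(-1)^j\mathbf e_j,$$
so that $p_i+p'_i-\mathbf 1_R=s$. By (11), $\mathbf 1_Y=p'_i+(m-1)s$ outside the visited label. The right-hand side is negative on $R$ if $m\ge2$, and negative on $F$ if $m\le0$. So $m=1$.

Suppose $i\le39$. Then the label $39$ must be visited, so $i=\pi(39)=19$. The entry $-1$ of $p'_i$ at the label $37$ now gives a contradiction.

So $i=40$, the visited label is $20$, and $G\subseteq Y$. By $(\ast)$, $D(Z)\ge D(P_{40})=\varepsilon$, with equality only if $Z=P_{40}$. Since $D(Z)=\varepsilon$, we get $Z=P_{40}$.

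In the two remaining cases $Z$ has two heavy coordinates, of total weight at least $8-O(1/Q)$. Hence $|Y|\le3$. So each of $F$, $G$, $R$ contains a label that is neither in $Y$ nor visited. Call such a label *free*.

**Case 4: the two heavy coordinates have the same type $\tau$, and positions $i,i'$.** Then $\varphi=\mathbf 1_Y+\tau(p_i+p_{i'}-\mathbf 1_R)$. Take free labels $j\in F$ and $k\in G$. Since $j<k$,
$$\tau\varphi_j=2+[j<i]+[j<i']\ >\ [k<i]+[k<i']=\tau\varphi_k .$$
But (11) gives $\varphi_j=\varphi_k=2m$. So this case does not occur.

**Case 5: one heavy coordinate has type $+1$ and position $i$, the other has type $-1$ and position $i'$.** Then $\varphi=\mathbf 1_Y+p_i-p_{i'}$. At a free label $j\in R$ we have $|\varphi_j|\le1$ and $\varphi_j=-2m$. So $m=0$, $D(Z)=0$, and
$$\mathbf 1_Y=p_{i'}-p_i\qquad\text{outside the visited labels.}$$

The vector $p_{i'}-p_i$ is supported on the labels $j$ with $\min(i,i')\le j<\max(i,i')$, where its entries are alternately $+1$ and $-1$. Every negative entry must be at a visited label. So there are at most two negative entries, and $|i-i'|\le5$.

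A visited label is at distance $20$ from $i$ or from $i'$, so it cannot lie in this support. Hence there is no negative entry at all, and $|i-i'|\le1$.

Suppose $|i-i'|=1$, and let $j=\min(i,i')$. The entry of $p_{i'}-p_i$ at $j$ equals $(-1)^i$, and it must be $+1$. So $i$ is even, $i'$ is odd, and $j\in Y$. By $(\ast)$ applied to both heavy coordinates, $D(Z)\ge D(P_j)=0$, with equality only if $Z=P_j$. So $Z=P_j$.

Suppose $i=i'$. The two heavy coordinates are then $u_{j,t'}$ and $v_{j,t}$ for some $j,t,t'$, and the set $L$ of light coordinates of $Z$ is contained in $\{h,\ell_j\}$. By (9),
$$0=D(Z)=\frac{t'-t}{q_j}-z_j+\sum_{x\in L}w(x).$$
There are four possibilities.

- If $L=\{\ell_j\}$, then $t'=t$ and $Z=U_{j,t}$.
- If $L=\{h\}$, then $t'=t-1$ and $Z=W_{j,t}$.
- If $L=\emptyset$, then $t'-t=q_j-1$ and $Z=W_{j,0}$.
- If $L=\{h,\ell_j\}$, then $t'-t=-q_j$, which is impossible.

In every case $Z\in B$, which completes the proof. ∎

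**Theorem 5.3.** *The basis $B$ is a mutation of $M_n$.*

*Proof.* Let $X\in B$ and $Z\notin B$. If $|Z|\ge12$, then $D(Z)$ and $D^X(Z)$ are both positive, by Proposition 4.3 and the values of the weights. If $|Z|\le11$, then $D^X(Z)-D(Z)=O(Q^{-38})$ by Proposition 4.3, whereas $|D(Z)|\ge cQ^{-37}$ by Proposition 5.2.

In both cases $D^X(Z)$ is non-zero and has the sign of $D(Z)$. By (7),
$$T_B(Z,X)=\operatorname{sign}D(Z)\cdot\operatorname{sign}(\mu_X),$$
as required by Definition 3.1. ∎

## 6. The orientation classes of the cube

One mutation already disproves the conjecture. To obtain many classes, we use the $2^n n!$ symmetries of the cube, which permute and complement coordinates. They are affine maps, so they send mutations to mutations. We check that the images of $B$ do not interfere with one another.

**Lemma 6.1.** *The images of $B$ under the $2^n n!$ symmetries of the cube are pairwise distinct and pairwise non-adjacent.*

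*Proof.* Let $g$ be a symmetry with $|B\cap gB|\ge n$. It suffices to show that $g$ is the identity.

The coordinate $h$ lies in $\sum_j(q_j-1)=(n+1)/2-60$ members of $B$, and every other coordinate lies in fewer. If $g$ complemented a coordinate, some coordinate would lie in at least $(n+1)/2+60$ members of $gB$. This is impossible, since $B$ and $gB$ differ in at most one member. So $g$ is a permutation of $V$.

We have $B\setminus\{X\}=g(B\setminus\{X'\})$ for some $X,X'\in B$. These $n$ vertices span a hyperplane. Comparing its two equations gives $w^X(gx)/\theta^X=w^{X'}(x)/\theta^{X'}$ for all $x\in V$. By Proposition 4.3,
$$w(gx)-w(x)=O(Q^{-38}).$$

Suppose $gx\ne x$. As $B$ is a basis, some member $Z$ of $B$ contains exactly one of $x$ and $gx$. Exchanging these two coordinates yields a vertex $Z'\neq Z$ with $D(Z')=O(Q^{-38})$. By Proposition 5.2, $Z'\in B$.

However, no two members of $B$ differ by the exchange of one coordinate. Those of size $2$ are disjoint, those of size $7$ are disjoint, and only one has size $11$. Those of size $3$ consist of two heavy coordinates and a light one. Two of them never share both heavy coordinates. If they share one, then their light coordinates differ, because $|\pi(j)-j|=20$. This contradiction shows that $g$ is the identity. ∎

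**Theorem 6.2.** *Let $n$ be given by (3), with $Q$ sufficiently large. Let $\chi$ be the chirotope of $M_n$, and let $\mathcal G$ be the set of images of $B$ under the symmetries of the cube.*

1. *The maps $\chi_{\mathcal F}$, for $\mathcal F\subseteq\mathcal G$, are orientations of the matroid of $\{0,1\}^n$, and they lie in $2^{2^n n!}$ distinct orientation classes. In particular, the cube conjecture is false.*
2. *They all have the same positive cocircuits as $M_n$, and the same signed circuits of size at most $n+1$.*
3. *At least $2^{2^n(n!-n)}$ of these classes remain distinct up to relabelling of the ground set.*

*Proof.* (1) By Theorem 5.3 and Lemma 6.1, $\mathcal G$ consists of $2^n n!$ pairwise non-adjacent mutations. By Proposition 3.3, every $\chi_{\mathcal F}$ is an orientation of the matroid. It remains to check the hypothesis of Proposition 3.4.

Take $B_0\in\mathcal G$, distinct $b,b'\in B_0$, and a vertex $e\notin B_0$. The set $I=(B_0\setminus\{b,b'\})\cup\{e\}$ is independent, since the tableau of $B_0$ is full. It spans a hyperplane, and a hyperplane contains at most $2^{n-1}$ vertices of the cube. So there are at least two vertices $e'\notin B_0$ for which $I\cup\{e'\}$ is a basis. These bases are pairwise adjacent, so at most one of them is in $\mathcal G$. Any other one serves as $B''$.

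(2) A cocircuit is given by $e\mapsto\chi(I,e)$, where $I$ is a basis of its hyperplane. It can change only if $I\subset gB$ for some $gB\in\mathcal F$. In that case, by non-adjacency, it changes only at the element of $gB\setminus I$. The vertices $g(\emptyset)$ and $g(V)$ are not in $gB$, and they have opposite signs in this cocircuit. So the cocircuit is positive neither before nor after the change.

The signs of a circuit $C$ are computed from bases for which $C$ is a fundamental circuit. All fundamental circuits of a mutation have $n+2$ elements. So if $|C|\le n+1$, none of these bases is in $\mathcal F$, and the signs of $C$ are unchanged.

(3) The ground set has $(2^n)!\le2^{n2^n}$ permutations. ∎

In particular, the oriented cube cannot be reconstructed from its matroid, its signed rectangles and its face lattice, even taken together.

**Remark 6.3 (non-realizability).** Only the class of $M_n$ is realizable. This follows from the well-known projective uniqueness of the cube, which we recall.

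In a real representation of the matroid, with $n\geq 3$, the lines spanned by the edges in direction $x$ are pairwise coplanar but do not all lie in one plane. So they pass through a common point $o_x$. This point is not a vertex, since no three vertices are collinear. Let $o$ represent $\emptyset$, and scale the vectors so that $o+o_x$ represents $\{x\}$. Then $o$ and the $o_x$ form a basis. By induction on $|Z|$, intersecting two edge lines shows that $Z$ is represented by a multiple of $o+\sum_{x\in Z}o_x$.

**Corollary 6.4.** *For the same $n$, the matroid of all non-zero $0/1$ vectors of $\mathbb R^n$, that is, of the resonance arrangement, has more than one orientation class.*

*Proof.* This is the matroid of the contraction $M_n/\emptyset$ by the vertex $\emptyset$. Some $B_0\in\mathcal G$ contains that vertex. The tableau of $B_0\setminus\{\emptyset\}$ in the contraction is obtained by deleting a column, so this basis is a mutation. The construction of $B''$ in the proof of Theorem 6.2, with $b,b'\ne\emptyset$, shows that Proposition 3.4 applies to it. ∎

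## 7. Further examples and questions

### 7.1. A full tableau that is not a mutation

In the $3$-cube, take the basis $\{000,110,101,011\}$. All barycentric coordinates of the other vertices are $\pm\frac12$, with the following signs.

| | $000$ | $110$ | $101$ | $011$ |
|---|---|---|---|---|
| $111$ | $-$ | $+$ | $+$ | $+$ |
| $001$ | $+$ | $-$ | $+$ | $+$ |
| $010$ | $+$ | $+$ | $-$ | $+$ |
| $100$ | $+$ | $+$ | $+$ | $-$ |

The tableau is full, but no two rows are equal or opposite. In Observation 3.2, the four choices of $p'$ give four different pairs of regions. The simplex is too thick: its facets separate the other vertices in different ways.

### 7.2. A small ring

Take a ring with $q=3$, attached to a coordinate of weight $\alpha$, and let $w(h)=1$. Its six members
$$\{u_0,v_0,\ell\},\quad\{u_0,v_1,h\},\quad\{u_1,v_1,\ell\},\quad\{u_1,v_2,h\},\quad\{u_2,v_2,\ell\},\quad\{u_2,v_0\}$$
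have defect zero exactly when
$$w(\ell)=\frac23,\qquad w(u_t)=\alpha+\frac t3,\qquad w(v_t)=\theta-\alpha-\frac{2+t}3 .$$

With three rings instead of thirty-nine, identity (2) would read
$$\frac1{2(Q+1)}-\frac1{Q+2}+\frac1{2(Q+3)}=\frac1{(Q+1)(Q+2)(Q+3)}.$$
Each additional ring gains a factor $Q$ in the flatness of the simplex, whereas the loss in Proposition 4.3 stays a single factor $Q$.

### 7.3. Questions

We have not tried to optimize the construction, and three questions remain open.

1. What is the smallest $n$ for which the cube has a second orientation class? By [5], it is at least $8$.
2. Does the conjecture fail for all large $n$? An orientation of a facet need not obviously extend to the whole cube, so this does not follow from Theorem 6.2.
3. If $N(n)$ is the number of orientation classes, how fast does $\log\log N(n)$ grow? Along our progression it is $\Omega(n\log n)$, and counting bases gives the upper bound $O(n^2)$.
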